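\documentclass[aps,preprint]{revtex4-2}
\usepackage{amsmath}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\sgn}{\operatorname{sgn}}
\begin{document}

\title{Universal persistent currents in dirty metal rings and cylinders\\
due to screened Coulomb interactions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The average persistent current of a thin-walled diffusive cylinder with
spin-orbit scattering is obtained as an expansion in the sheet resistance
$t=e^2R_\Box/4\pi^2\hbar$, with the Coulomb interaction kept to all orders.
For large circumference $L$ and height $W\gg L$, the first harmonic tends to
$(16/\pi^2)(eDW/L^3)(\sqrt t-1.20\,t+\dots)$, where $D$ is the diffusion
coefficient. This limit is the same for every repulsive metal and does not
depend on the dielectric environment. It is parametrically larger than both
the usual Cooper-channel current and the known screened long-range
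contributions. We also treat flat rings, describe the approach to the limit,
and propose a test.
\end{abstract}
\maketitle

Since the experiment of L\'evy {\it et al.}~\cite{Levy}, the average
persistent current of a diffusive ring has been discussed in the form
$I\sim\lambda eE_c/\hbar$, with $E_c$ the Thouless energy. In the accepted
theory $\lambda$ is the Cooper-channel amplitude~\cite{AE}. It depends on the
material, and for repulsive interactions the Cooper ladder pushes it below
$1/\ln(\Lambda/E_c)$, where $\Lambda$ is a microscopic
energy~\cite{Eckern,Ullmo}. Attraction gives a diamagnetic current, which is
also material dependent~\cite{Bary}. Kopietz~\cite{Kopietz} proposed that the
long-range Coulomb force produces instead a large universal current, fixed by
the capacitance of the ring. Screening removes that
effect~\cite{Comments}. What remains of the long-range
Hartree~\cite{Comments,Schmid} and exchange~\cite{KV} terms is
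$\lambda\sim\Delta/E_c$, with $\Delta$ the level spacing, and is therefore
linear in the resistance. Here we show that a universal Coulomb current does
survive screening when diffusion is two-dimensional. It is proportional to the
{\it square root} of the resistance, and we calculate the first two terms of
its expansion.

The mechanism is Finkel'stein's renormalization of the Cooper amplitude in
dirty films~\cite{Fink,BGM}. His flow equation and its fixed point are well
known, and Feigel'man, Larkin and Skvortsov~\cite{FLS} used them to find
exponents for Andreev and Josephson transport. To our knowledge their
consequence for the persistent current has not been worked out. The second
term of our result cannot be read off from the flow equation, because a
redefinition of the running amplitude changes the fixed point at this order.
It requires the two-loop free energy and the frequency-dependent Cooper kernel
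in one common regularization.

We proceed in two steps. First we construct the cooperon in the fluctuating
Coulomb field, and obtain from it both the two-loop free energy and the
kernel. Then we join these results, evaluate the current, and discuss how it
could be observed.

Let a metal film form a cylinder of circumference $L$ and height $W$ around an
Aharonov-Bohm flux $\phi$. A flat ring of width $W\ll L$ is the same problem.
Both $L$ and $W$ are large compared with the film thickness, the mean free
path, the screening length and the spin-orbit length. There are no magnetic
impurities. We set $\hbar=k_B=1$, let $T\to0$ at the end, and define
\begin{equation}
E_c=\frac{D}{L^2},\qquad \Delta=\frac1{\nu LW},\qquad
t=\frac{e^2R_\Box}{4\pi^2}=\frac1{8\pi^2\nu D}\ll1,\qquad
\theta=\frac{4\pi\phi}{\phi_0}.
\end{equation}
Here $\nu$ is the density of states per spin and unit area, and
$\phi_0=hc/e$. We take for $\Lambda$ the smallest of the elastic rate, the
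spin-orbit rate, the rate of diffusion across the film and the Debye energy.
Physics above $\Lambda$ only fixes $D$, the initial resistance $t_0$ and the
initial Cooper amplitude $\gamma_0$, which is positive for repulsion.

Below $\Lambda$ only spin singlet modes survive. They are described by the
replica $\sigma$ model~\cite{Fink,BGM}, which we write with a
Hubbard-Stratonovich potential $\Phi$:
\begin{equation}
S=\frac{\pi\nu}{4}\int d{\bf r}\,\Tr\Big\{D\big(\nabla Q+i[\hat{\bf a},Q]\big)^2
-4(\epsilon+\hat\Phi)Q\Big\}
+\frac\nu T\sum_\omega\int d{\bf r}\,|\Phi_\omega|^2+S_U+S_c .
\label{action}
\end{equation}
The Hermitian matrix $Q$, with $Q^2=1$, carries a Matsubara frequency
$\epsilon$, one of $n\to0$ replica indices, and a particle-hole index. In
particle-hole space a scalar potential acts as
$\hat\Phi={\rm diag}(\Phi,\Phi^T)$, with
$\Phi_{\epsilon\epsilon'}=\Phi_{\epsilon-\epsilon'}$, and a vector potential as
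$\hat{\bf a}={\rm diag}({\bf a},-{\bf a}^T)$. The flux enters through
$\oint{\bf a}\cdot d{\bf r}=\theta/2$. Each replica has its own $\Phi$, and
$S_U$ is the Gaussian weight whose covariance is the bare Coulomb interaction.
The term $S_c$ is the gauge invariant contact interaction $\gamma_0$.

Following Kamenev and Andreev~\cite{KA,FLS}, we rotate $Q$ by
${\rm diag}(e^{i\chi},e^{-i\chi^T})$. This adds ${\bf A}=\nabla\chi$ to
${\bf a}$ and replaces $\Phi_\omega$ by
$\Phi'_\omega=\Phi_\omega+i\omega\chi_\omega$. Put $Q=\sigma e^Y$, where
$\sigma=\sgn\epsilon$ and $Y=-Y^\dagger$ anticommutes with $\sigma$. The term
of $S$ that is bilinear in $Y$ and the fields is proportional to
$\Phi'_\omega-i\sgn(\omega)D\nabla^2\chi_\omega$. With $x=Dq^2$, it vanishes if
\begin{equation}
\chi_{q\omega}=\frac{i\sgn\omega}{x+|\omega|}\Phi_{q\omega},\qquad
\Phi'_{q\omega}=-ix\sgn(\omega)\,\chi_{q\omega}\qquad(\omega\ne0).
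\label{gauge}
\end{equation}
The static potential is not rotated. Setting $Y=0$ now gives
$\langle|\Phi_{q\omega}|^2\rangle=TV_q(\omega)$ and
$D\langle|{\bf A}_{q\omega}|^2\rangle=Tv_q(\omega)$, where
\begin{equation}
V_q(\omega)=\Big[\frac1{U_q}+\frac2\Delta\,\frac{x}{x+|\omega|}\Big]^{-1},
\qquad v_q(\omega)=\frac{xV_q(\omega)}{(x+|\omega|)^2}.
\label{V}
\end{equation}
The bare matrix element $U_q$ is the charging energy $e^2/C_k$ of
Ref.~\cite{Kopietz}. In a metal $U_q\gg\Delta$, so that
\begin{equation}
V_q(0)=\frac\Delta2,\qquad \sum_qv_q(\omega)=\frac\Delta2\,d(\omega),\qquad
d(\omega)=\sum_{q\ne0}\frac1{x+|\omega|}.
\label{strong}
\end{equation}
At this point the charge and the dielectric constant have dropped out. In an
unbounded film
\begin{equation}
\frac{\Delta}{2\pi}\,d(\omega)=t\ln\frac1{|\omega|\tau}.
\label{tau}
\end{equation}
This defines the cutoff $\tau\sim1/\Lambda$, which is used in all momentum sums
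below.

Let the subscripts $\parallel$ and $\perp$ denote the parts of a matrix that
commute and anticommute with $\sigma$. The terms of Eq.~(\ref{action})
quadratic in $Y$ are
\begin{equation}
-\frac{\pi\nu}4\int d{\bf r}\,\Tr\Big\{
D\big(\nabla Y+i[\hat{\bf a}+\hat{\bf A}_\parallel,Y]\big)^2
+D[\hat{\bf A}_\perp,Y]^2+2(\epsilon+\hat\Phi')\sigma Y^2\Big\}.
\end{equation}
Only the cooperon $F=\sigma Y_{12}$, which is off-diagonal in particle-hole
space, feels the flux. It is a symmetric matrix
$F^{ab}_{\epsilon_1\epsilon_2}$ with $\epsilon_1\epsilon_2<0$. Using
$[\hat{\bf A}_\perp,Y]_{12}=-\sigma({\bf A}_\perp F-F{\bf A}_\perp^T)$, its
action becomes $(\pi\nu/2)\int\Tr F^\dagger{\cal L}F$, with
\begin{equation}
{\cal L}=D\big(-i\nabla+2{\bf a}+{\bf A}^{(1)}_\parallel
+{\bf A}^{(2)}_\parallel\big)^2
-D\big({\bf A}^{(1)}_\perp-{\bf A}^{(2)}_\perp\big)^2
+\sum_{j=1,2}\big[\sigma(\epsilon+\Phi'_\parallel)\big]^{(j)} .
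\label{L}
\end{equation}
The superscript says on which index of $F$, that is, on which electron line, a
matrix acts. Without the fluctuating fields the inverse of ${\cal L}$ is
$C_p=(Dp^2+\omega)^{-1}$, where $\omega=|\epsilon_1-\epsilon_2|$ and the
momentum around the cylinder is $(2\pi k+\theta)/L$ with integer $k$.

We first use Eq.~(\ref{L}) at $\gamma_0=0$. The flux-dependent free energy at
two loops is $(T/n)\langle\Tr\ln{\cal L}\rangle$, expanded to second order in
the fields. The trace runs over $\epsilon_1>0>\epsilon_2$, and there are
$\omega/2\pi T$ such pairs for each $\omega$. Terms in which both fields sit on
one line are proportional to $n^2$ and drop out. Terms that connect the two
lines must return the pair to its initial frequencies, and there are just two
of them. The first is due to the static potential, which enters ${\cal L}$ as
$\Phi^a-\Phi^b$. Its cross term in second order is
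$\delta_{ab}TV_q(0)C_pC_{p+q}$. The second is due to
$2D{\bf A}_\perp^{(1)}\cdot{\bf A}_\perp^{(2)}$, which can interchange
$\epsilon_1$ and $\epsilon_2$. Since $F$ is symmetric, it contributes
$2\delta_{ab}Tv_q(\omega)C_p$. Hence
\begin{equation}
\Omega_2=\frac T{2\pi}\sum_{\omega>0}\omega\sum_{p,q}C_p
\big[V_q(0)C_{p+q}+2v_q(\omega)\big].
\label{O2gen}
\end{equation}
With Eq.~(\ref{strong}) and $c(\omega)=\sum_pC_p$, this becomes at $T=0$
\begin{equation}
\Omega_2=\frac{\Delta}{8\pi^2}\int_0^\infty d\omega\,\omega\,
c(\omega)\big[c(\omega)+2d(\omega)\big].
\label{O2}
\end{equation}
We have used plane waves. This is legitimate for $W\gg L$, where the edges are
negligible. It is also legitimate for $W\ll L$. There only the transversely
uniform cooperon depends on the flux, so that the other modes enter through
their averages over the width.

Equation~(\ref{O2gen}) can be checked against earlier work. Without spin-orbit
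scattering there are three more cooperons, with antisymmetric $F$. They
multiply the first term by $1+3$ and the second by $1-3$. The first term is
then $\frac12\sum_kV_k(0)P_k$, with the zero-temperature variances $P_k$ of
Ref.~\cite{Kopietz}. The second is the exchange energy due to the weak
localization correction to the polarization, studied in Ref.~\cite{KV}.

Next we use Eq.~(\ref{L}) to find the kernel of the Cooper ladder in an
unbounded film. A ladder with a frequency-dependent Coulomb kernel was used for
the transition temperature in Ref.~\cite{OF}. We need its non-logarithmic part
as well. Take $p=0$, equal replicas and $\epsilon_1=-\epsilon_2=\epsilon>0$,
and write the averaged operator as
\begin{equation}
({\cal L}F)(\epsilon)=2\epsilon Z(\epsilon)F(\epsilon)
+2\int_0^\Lambda d\epsilon'\,K(\epsilon,\epsilon')F(\epsilon').
\label{BS}
\end{equation}
At lowest order $Z=1$ and $K=\gamma_0$. By Eqs.~(\ref{gauge}) and (\ref{L}),
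the vertex that adds a frequency $\omega$ to line $j$ is
\begin{equation}
ix\chi\,(1-\sigma_j\sgn\omega)\quad\text{for } p:0\to q,\qquad
-ix\chi\,(1+\sigma_j\sgn\omega)\quad\text{for } p:q\to0 .
\label{vertex}
\end{equation}
Thus the pair can leave $p=0$ only by lowering some $|\epsilon_j|$, and can
return only by raising one. A transfer of frequency from one line to the other
changes $|\epsilon_1|$ and $|\epsilon_2|$ in the same direction.
{\it The second-order terms connecting the two lines therefore vanish.} (The
static potential cancels for equal replicas.) Only the cross term
$2D{\bf A}^{(1)}\cdot{\bf A}^{(2)}$ is left, and
\begin{align}
K(\epsilon,\epsilon')&=\gamma_0+\frac\Delta{4\pi}
\big[d(\epsilon-\epsilon')+d(\epsilon+\epsilon')\big]\nonumber\\
&=\gamma_0+t\ln\frac1{\epsilon_>\tau}
-\frac t2\ln\Big(1-\frac{\epsilon_<^2}{\epsilon_>^2}\Big),
\label{K}
\end{align}
where $\epsilon_>$ and $\epsilon_<$ are the larger and the smaller frequency.
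On a single line, the term $D({\bf A}_\parallel^2-{\bf A}_\perp^2)$ cancels for
$|\omega|>\epsilon$. Adding the second order of the vertices (\ref{vertex}), we
find
\begin{equation}
Z-1=\frac{\Delta}{2\pi\epsilon}\int_0^\epsilon d\omega\sum_q\frac1{x+\omega}
\Big[1-\frac{2x}{x+2\epsilon-\omega}\Big]
=-t\ln\frac1{\epsilon\tau}+O(t).
\label{Z}
\end{equation}

We must also make sure that $K$ contains no logarithm of order $t\gamma_0$. In
the gauge (\ref{gauge}) the potential does not mix with the diffusons. The only
Coulomb diagram of this order is therefore a line that spans the vertex
$\gamma_0$. By Eq.~(\ref{vertex}) it is proportional to
\begin{equation}
\gamma_0\Delta\int_0^{\epsilon_<}d\omega\sum_q
\frac{x}{(x+\omega)(x+2\epsilon-\omega)(x+2\epsilon'-\omega)} .
\label{span}
\end{equation}
This converges without a cutoff, and is at most of order
$t\gamma_0(\epsilon_</\epsilon_>)[1+\ln(\epsilon_>/\epsilon_<)]$. Loops without
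a Coulomb line give no logarithm of order $t\gamma_0$, which is the content of
Anderson's theorem~\cite{BGM}.

We now define the running amplitude $\gamma(\epsilon_0)$ by eliminating from
Eq.~(\ref{BS}) all frequencies above $\epsilon_0=\Lambda e^{-l}$. The first two
terms of Eq.~(\ref{K}) depend only on $\epsilon_>$. They couple the topmost
shell to all lower frequencies through a single number, and this number is
$\gamma$. To first order
\begin{equation}
\gamma(\epsilon_0)=\gamma_0+t\ln(1/\epsilon_0\tau),
\label{scheme}
\end{equation}
with no additional constant. Lowering the cutoff by $dl$ adds $t\,dl$ to
$\gamma$, and the Gaussian integration over the shell subtracts $\gamma^2dl$.
We then restore $Z=1$ by the rescaling $\nu\to Z\nu$, $D\to D/Z$. This divides
the amplitude by $1-t\,dl$, while $t$ and the strong-screening form of the
action are preserved~\cite{Fink}. The result is
\begin{equation}
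\frac{d\gamma}{dl}=t-\gamma^2+t\gamma+O(t^2,t\gamma^2).
\label{flow}
\end{equation}
The last term of Eq.~(\ref{K}) and the term (\ref{span}) fall off as powers of
$\epsilon_</\epsilon_>$, so they cannot connect the shell to low external
frequencies. Like the $O(t)$ part of $Z$, they affect the flow only when placed
between two further vertices, which gives $O(t\gamma^2)$. There is no
$\gamma^3$ term, because at $t=0$ the ladder is a geometric series.

Equation~(\ref{flow}) agrees with Eq.~(26) of Ref.~\cite{BGM} for Coulomb
interaction and no triplet modes. (The resistance variable used there is our
$4t$, and the flow parameter is our $l/2$.) Our derivation shows that the
amplitude obeying this equation is the one normalized by Eq.~(\ref{scheme}).
From Eqs.~(23) and (27) of the same paper we take the one-loop results
\begin{equation}
\frac{dt}{dl}=t^2(1-2\gamma),\qquad
\frac{d\ln Z}{dl}=-t(1-2\gamma-4\gamma^2).
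\label{tflow}
\end{equation}
The effective diffusion coefficient is proportional to $1/tZ$, so that
$d\ln D/dl=O(t\gamma^2,t^2)$. Along the trajectories found below this
integrates to a relative change $O(t)$, and $D$ may be treated as constant.
From now on $t$ means the running resistance, and $\Delta=8\pi^2tE_cL/W$.

To solve the flow we substitute
\begin{equation}
\gamma=\sqrt t\,w+\frac t4,\qquad u=\int_0^l\sqrt t\,dl' .
\label{subst}
\end{equation}
The terms of order $t^{3/2}$ cancel, and Eqs.~(\ref{flow}) and (\ref{tflow})
give $dw/du=1-w^2+O(t,tw^2)$. Therefore
\begin{equation}
w=\frac{w_0+\tanh u}{1+w_0\tanh u}.
\label{w}
\end{equation}
Because $w=1$ is attractive, the neglected terms do not accumulate. For any
fixed $w_0>-1$ and $u\gtrsim1$ we have
\begin{equation}
\gamma=\sqrt t+\frac t4+O\big(t^{3/2},\sqrt t\,e^{-2u}\big).
\label{fixed}
\end{equation}
The initial amplitude is forgotten at $l\sim t^{-1/2}$, whereas the resistance
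changes appreciably only at $l\sim t^{-1}$. Equation~(\ref{fixed}) thus holds
over a wide range of scales in which the film is still a good metal.

We turn to the current. Locally the flux is a pure gauge, so no counterterm
depends on it. The flux-dependent part of the average free energy can hence be
expressed through the running couplings alone. For $\epsilon_0\sim E_c$ and a
fixed shape of the sample, its expansion in these couplings contains no large
logarithms. At $t=0$ it is the logarithm of the ladder
determinant~\cite{Eckern,Ullmo}, and the term linear in $t$ is Eq.~(\ref{O2}).
With $\eta$ the total frequency of the pair,
\begin{equation}
\overline\Omega_\phi=\sum_p\int\frac{d\eta}{2\pi}
\Big[\gamma\Pi-\frac{\gamma^2}2\Pi^2\Big]
+\Omega_2\Big|_{\tau=1/\epsilon_0}+\dots,\qquad
\Pi=\ln\frac{2\epsilon_0}{|\eta|+Dp^2}.
\label{match}
\end{equation}
Here $\Pi$ is $\int_{|\eta|/2}^{\epsilon_0}2\,d\epsilon/(2\epsilon+Dp^2)$, with
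terms that vanish as powers of the cutoff omitted.

The replacement $\tau\to1/\epsilon_0$ is justified as follows. An integration
by parts turns the term linear in $\gamma$ into
$(\gamma/\pi)\int d\omega\,\omega c$. In Eq.~(\ref{O2}), changing the cutoff
from $1/\epsilon_0$ back to $\tau$ adds $(2\pi t/\Delta)\ln(1/\epsilon_0\tau)$
to both $c$ and $d$. The flux-dependent part of $\Omega_2$ then changes by
$(t/\pi)\ln(1/\epsilon_0\tau)\int d\omega\,\omega c$. This is exactly what
Eq.~(\ref{scheme}) has absorbed into $\gamma$. The agreement also checks the
calculation: half of this logarithm comes from the static potential, which did
not enter Eq.~(\ref{K}) at all.

The terms omitted in Eq.~(\ref{match}) are of order $\gamma^3$, $t\gamma$ and
higher. The loop expansion itself fails only for $\omega\lesssim\Delta$ and
$\theta$ within $(\Delta/E_c)^{1/2}$ of a multiple of $2\pi$. The free energy
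varies by an amount of order $\Delta$ in that window, which affects a fixed
harmonic at order $t^{3/2}E_c$. For $\gamma\sim\sqrt t$ all these errors are of
order $t^{3/2}$.

Let $\delta=2$ denote the tall cylinder, $W\gg L$, and $\delta=1$ the narrow
ring, $W\ll L$. To evaluate the first part of Eq.~(\ref{match}), write
$(|\eta|+Dp^2)^{-z}$ as a Laplace integral and apply Poisson summation. The
coefficient of $\cos m\theta$ in
$\sum_p\int(d\eta/2\pi)(|\eta|+Dp^2)^{-z}$ is
\begin{equation}
B_m\,z\Big(\frac{m^2}{4E_c}\Big)^z
\frac{\Gamma(1+\delta/2-z)}{\Gamma(1+\delta/2)\,\Gamma(1+z)},\qquad
B_m=\begin{cases}8E_cW/\pi^2m^4L,&\delta=2,\\ 4E_c/\pi m^3,&\delta=1.\end{cases}
\end{equation}
Expanding to second order in $z$, we find that the ladder contributes
$B_m[\gamma-\gamma^2\ln(\epsilon_0/\epsilon_m)]$, where
\begin{equation}
\epsilon_m=\frac{2E_c}{m^2}\exp\big[\psi(1)+\psi(1+\delta/2)\big]
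\end{equation}
and $\psi$ is the digamma function. We choose $\epsilon_0=\epsilon_m$, so that
the $\gamma^2$ term disappears, and call the corresponding harmonic of
$\Omega_2$ $B_m\kappa_mt$. The current
$\overline I=-2e\,\partial\overline\Omega_\phi/\partial\theta$ is then
\begin{equation}
\overline I=\sum_{m\ge1}I^{(m)}\sin m\theta,\qquad
I^{(m)}=2emB_m\lambda_m,\qquad
\lambda_m=\gamma(\epsilon_m)+\kappa_mt .
\label{I}
\end{equation}
For $t=0$ and $\delta=1$ this is the known result
$I^{(m)}=8e\gamma E_c/\pi m^2$~\cite{AE,Eckern}. It remains to find
$\kappa_m$.

For the tall cylinder put $\xi=(\omega/E_c)^{1/2}$. The method of images gives
\begin{equation}
c=\frac{LW}{4\pi D}\Big[\ln\frac{\epsilon_0}\omega
+2\sum_{j\ne0}K_0(|j|\xi)\,e^{ij\theta}\Big],
\end{equation}
with $K_0$ the modified Bessel function, and $d$ is the same expression at
$\theta=0$. In units of $(LW/4\pi D)^2$, the coefficient of $\cos m\theta$ in
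$c(c+2d)$ is
\begin{equation}
16K_0(m\xi)\ln\frac{\epsilon_0}\omega
+8\sum_{j\ne0,m}K_0(|j|\xi)K_0(|m-j|\xi)
+32K_0(m\xi)\sum_{j\ge1}K_0(j\xi).
\label{harm}
\end{equation}
We integrate with $\omega\,d\omega=2E_c^2\xi^3d\xi$. From
$\int_0^\infty\xi^{3+z}K_0(m\xi)d\xi=2^{2+z}\Gamma(2+z/2)^2/m^{4+z}$, the first
term contributes $\ln(m^2\epsilon_m/4E_c)-2\psi(2)=-1-\ln2$ to $\kappa_m$. For
the other two we need
\begin{equation}
J(a,b)=\int_0^\infty\xi^3K_0(a\xi)K_0(b\xi)\,d\xi
=4\,\frac{(a^2+b^2)\ln(a/b)-a^2+b^2}{(a^2-b^2)^3},
\end{equation}
with $J(a,a)=1/3a^4$. This follows by applying $a^{-1}\partial_aa\partial_a$ to
$\int_0^\infty\xi K_0(a\xi)K_0(b\xi)d\xi=\ln(a/b)/(a^2-b^2)$. Hence
\begin{equation}
\kappa_m=-1-\ln2+\frac{m^4}8\sum_{j\ne0,m}J(|j|,|m-j|)
+\frac{m^4}2\sum_{j\ge1}J(m,j).
\label{kappa}
\end{equation}
For $m=1$ the sums are $\sum_{j\ge1}J(j,j+1)=0.0690+0.0087+\dots=0.0816$, which
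occurs twice, and $\sum_{j\ge1}J(1,j)=0.3333+0.0690+0.0233+\dots=0.450$. They
give $\kappa_1=-1.448$.

Inserting Eq.~(\ref{fixed}) in Eq.~(\ref{I}), we reach our central result,
\begin{equation}
\boxed{\;I^{(m)}=\frac{16}{\pi^2m^3}\,\frac{eDW}{L^3}
\Big[\sqrt t+\Big(\kappa_m+\frac14\Big)t
+O\big(t^{3/2},\sqrt t\,e^{-2u}\big)\Big]\;}
\label{main}
\end{equation}
with $\kappa_1+\frac14=-1.20$. Here $t$ and $u$ are taken at the scale $E_c$,
and the ends of the cylinder give relative corrections of order $L/W$. The
current is paramagnetic. Both terms are fixed by the size of the sample and the
transport coefficients $D$ and $R_\Box$. {\it They contain no interaction
constant, capacitance or cutoff.}

For the narrow ring, the transversely uniform modes give
\begin{equation}
c_0=\frac1{2\xi E_c}\sum_je^{-|j|\xi+ij\theta},\qquad
d_0=\frac1{2\xi E_c}\Big[\coth\frac\xi2-\frac2\xi\Big].
\end{equation}
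The coefficients of $\cos m\theta$ in $\int d\omega\,\omega c_0^2$ and
$\int d\omega\,\omega c_0d_0$ are, respectively,
\begin{equation}
H_m=\int_0^\infty d\xi\,\xi e^{-m\xi}(m+\coth\xi),\qquad
X_m=\int_0^\infty d\xi\,e^{-m\xi}\Big(\xi\coth\frac\xi2-2\Big).
\end{equation}
In particular $H_1=\pi^2/4$ and $X_1=\pi^2/3-3$. At $\omega\ll D/W^2$, the
transverse modes $j=1,\dots,N$ add
$(LW/2\pi D)\sum_j1/j=(LW/2\pi D)[\ln N-\psi(1)]$ to both $c$ and $d$.
Evaluating the same mode sum at $\omega\gg D/W^2$ and comparing with
Eq.~(\ref{tau}) identifies $1/\tau=4\pi^2N^2D/W^2$. Setting
$\tau=1/\epsilon_m$, we obtain
\begin{equation}
\kappa_m=\frac{\pi m^3}4(H_m+2X_m)\frac LW-\ln\frac{8\pi^2m^2L^2}{W^2}+2,
\end{equation}
up to terms that vanish for $W/L\to0$. The universal first harmonic of a flat
ring is therefore
\begin{equation}
I^{(1)}=\frac8\pi\frac{eD}{L^2}
\Big[\sqrt t+\Big(2.39\frac LW-2\ln\frac LW-2.12\Big)t+\dots\Big].
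\label{ring}
\end{equation}
The square root dominates when $L/W\ll t^{-1/2}$.

We can now compare with the earlier theories. The ring of Ref.~\cite{Kopietz}
has no transverse diffusion modes, and its long-range Coulomb energy is
Eq.~(\ref{O2gen}) with uniform modes only. For $q=2\pi k/L$, the $m$th harmonic
of $\sum_pC_pC_{p+q}$ is proportional to
$e^{-m\xi}[m\delta_{k0}+\xi/(\xi^2+\pi^2k^2)]$. It is positive, and so are the
harmonics of $c_0$. Moreover $V_q$ and $v_q$ increase with $U_q$ towards the
limits (\ref{strong}). Since $X_m<H_m$, this contribution obeys
$|I^{(m)}|\le e\Delta mH_m/\pi^2$ for {\it all} capacitances, with or without
spin-orbit scattering. For $m=1$ the bound is $e\Delta/4$. The current
proportional to $1/C_k$ found in Ref.~\cite{Kopietz} is thus confined to
$e^2/C_k\ll\Delta$, in agreement with Ref.~\cite{Comments}. At fixed shape, the
leading term of Eq.~(\ref{ring}) exceeds $e\Delta$ by a factor of order
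$t^{-1/2}$.

The Cooper ladder alone gives $\lambda=\gamma_0/(1+\gamma_0l)<1/l$, however
strong the repulsion. Our limiting value is larger by a factor $\sqrt t\,l$,
which grows to order $t^{-1/2}$ within the metallic regime. Equation~(\ref{w})
also constrains samples that have not reached the limit. For every $w_0\ge0$,
which covers all repulsive amplitudes $\gamma_0\ge t_0/4$,
\begin{equation}
\sqrt t\,\tanh u\;\le\;\lambda_m-\Big(\kappa_m+\frac14\Big)t
\;\le\;\sqrt t\,\coth u
\label{window}
\end{equation}
to the accuracy of Eq.~(\ref{match}). For $u\ll1$ the upper bound reduces to
$1/l$. The lower bound has no counterpart in the usual theory. For a weak
attraction, $-1<w_0<0$, the current changes sign near $\tanh u=|w_0|$ and then
approaches the same universal value.

A suitable test would use very thin shells of a heavy, non-superconducting
metal on insulating wires. Take $R_\Box=2\,{\rm k}\Omega$,
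$D=3\,{\rm cm^2/s}$, $L=0.3\,\mu{\rm m}$ and $W=3\,\mu{\rm m}$. Then
$t=0.012$, $E_c=25\,$mK, and Eq.~(\ref{main}) gives
$I^{(1)}\approx0.8\,$nA. With $\Lambda=200\,$K one has $u\approx0.9$. Such a
sample is in the crossover, where the current is still comparable to the older
upper bound. Nevertheless Eq.~(\ref{window}) already confines the leading term
to between $0.7$ and $1.4$ times $\sqrt t$, whatever the metal. As $R_\Box$ is
raised, the values of $I^{(1)}L^3/eDW$ for different metals should approach one
curve. Coating the sample with a dielectric should leave that curve unchanged,
in contrast to the prediction of Ref.~\cite{Kopietz}.

Our calculation is an asymptotic expansion within the $\sigma$ model, and
relies on the standard renormalization of that model. Strong spin-orbit
scattering is essential for universality. Without it the triplet amplitude
$\gamma_t$ replaces the source term $t$ in Eq.~(\ref{flow}) by
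$t(1+3\gamma_t)$~\cite{BGM}. The theory does not explain the currents measured
in Ref.~\cite{Levy}. Those rings had a low sheet resistance, so that $u\ll1$
and Eq.~(\ref{I}) reduces to the earlier results.

To summarize, screening eliminates the capacitive energy as a source of
persistent current, but the screened Coulomb field continually regenerates the
repulsion that the Cooper ladder removes. In a two-dimensional conductor the
balance of these two effects fixes the average current at a universal value
proportional to $\sqrt{R_\Box}$, and the first correction to it is universal
too.

\end{document}
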